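\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\colim}{colim}

\title{The shapes of dagger limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dagger limit, in the sense of Heunen and Karvonen, is a limit whose legs at chosen objects are partial isometries inducing commuting projections. We sharpen three basic theorems about this notion: we determine exactly which projections must commute for the limit to be unique up to unitary isomorphism; we classify the shapes of dagger limits that can exist together; and we characterize the resulting limits by an adjoint to the diagonal functor, which answers a question of Heunen and Karvonen.

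In particular, if a dagger category that is not indiscrete has dagger limits for a class of countable shapes, then so does one of five categories: the discrete category on two objects, \cat{PInj}, \cat{FHilb}, \cat{FinRel} or \cat{Rel}. This extends to arbitrary small shapes under a size condition, without which no set of categories suffices. A dagger category has dagger pullbacks only if all its morphisms are unitary.
\end{abstract}

\section{Introduction}

A limit in a dagger category ought to be determined up to unitary isomorphism. Heunen and Karvonen~\cite{HK}, \cite[Chapter~4]{K} achieve this with two axioms. \emph{Normalization} makes certain legs of the limit into partial isometries, and \emph{independence} makes the induced projections commute. This article asks how much of the second axiom is needed, and for which shapes such limits can exist. Numbered references to their work follow the thesis~\cite{K}.

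Section~\ref{sec:limits} introduces \emph{relaxed} dagger limits, where independence is imposed only on pairs of objects with no common lower bound. These include an infinite-dimensional Hilbert space as the limit of its finite-dimensional subspaces, which is not a dagger limit. Section~\ref{sec:unique} extends the uniqueness theorem \cite[Theorem~4.3.1]{K} to them. More precisely, Theorem~\ref{thm:unique} gives a necessary and sufficient condition for a set of independence equations to ensure uniqueness.

Sections~\ref{sec:degeneration} and~\ref{sec:completeness} concern existence. It is known that finitely based dagger limits can be built from dagger equalizers, dagger intersections and finite dagger products \cite[Theorem~4.4.8]{K}, and that adding dagger pullbacks or infinite dagger products makes the category indiscrete \cite[Theorems~4.4.1 and~4.4.2]{K}. We show that adding \emph{any} further shape does so. The finitely based shapes are thus a maximal class. Our main result, Theorem~\ref{thm:five}, finds four other classes and shows that, under a size condition, there are no more. Theorem~\ref{thm:generation} builds each of the four from a few basic limits, and Proposition~\ref{prop:size} shows that the size condition cannot be dropped.

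Section~\ref{sec:global} returns to the description of dagger limits by an adjoint subject to four conditions \cite[Theorem~4.5.1]{K}. Whether the fourth is necessary was left open there. We show that the first two characterize relaxed dagger limits, that the third is redundant, and that the fourth is needed in general but redundant outside one explicit family of shapes.

We close with other earlier work. Vicary~\cite{V} normalizes limits by a sum. This requires enrichment and gives a different notion, to which our degeneration results do not apply. Di Meglio and Heunen~\cite{DH} study codirected limits of contractions in additive dagger categories. Equalizers and directed colimits in \cat{PInj} appear in~\cite{H}. Giles~\cite{G} shows that inverse categories with coproducts are trivial; Lemma~\ref{lem:collapse} dispenses with the assumption that projections commute.

\section{Dagger limits}\label{sec:limits}

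A \emph{dagger category} is a category with a contravariant involutive endofunctor $f\mapsto f^\dag$ that fixes objects. A morphism $f$ is a \emph{partial isometry} if $ff^\dag f=f$, an \emph{isometry} if $f^\dag f=\id$, a \emph{coisometry} if $ff^\dag=\id$, \emph{unitary} if the last two equations hold, and a \emph{projection} if $f=f^\dag=ff$. A monic partial isometry is an isometry, and an epic one is a coisometry. The legs of a limit are jointly monic, so their daggers are jointly epic. A natural transformation $\sigma$ between functors into a dagger category is \emph{adjointable} if the morphisms $\sigma_A^\dag$ also form a natural transformation $\sigma^\dag$.

An \emph{inverse category} is a dagger category in which all morphisms are partial isometries and any two projections on an object commute. A category is \emph{thin} if each hom-set has at most one element, and \emph{indiscrete} if each has exactly one. We write \cat{PInj} for sets and partial injections, \cat{Rel} for sets and relations, \cat{FinRel} for finite sets and relations, \cat{FHilb} for finite-dimensional Hilbert spaces and linear maps, and \cat{2} for the discrete category on two objects.

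For objects of a small category \cat{J}, write $A\le B$ if there is a morphism $A\to B$. The full subcategory $\down A$ on $\{Z\mid Z\le A\}$ is connected, by which we mean that it has exactly one component. Call $A$ and $B$ \emph{disjoint} if $\down A$ and $\down B$ do not meet. A set $\Omega$ of objects is \emph{weakly initial} if every object lies above a member of $\Omega$. A \emph{shape} is a pair $(\cat{J},\Omega)$ with \cat{J} small and $\Omega$ weakly initial.

\begin{definition}
Let $(\cat{J},\Omega)$ be a shape, \cat{C} a dagger category, and $l_A\colon L\to D(A)$ a limit of $D\colon\cat{J}\to\cat{C}$. Put $p_A=l_A^\dag l_A$. The limit is \emph{normalized} if $l_A$ is a partial isometry for all $A\in\Omega$. Given a reflexive symmetric relation $E$ on $\Omega$, an \emph{$E$-dagger limit} is a normalized limit with $p_Ap_B=p_Bp_A$ for all $(A,B)\in E$. We single out two cases:
\begin{itemize}
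\item a \emph{dagger limit} \cite[Definition~4.2.1]{K}, where $E=\Omega\times\Omega$;
\item a \emph{relaxed dagger limit}, where $E$ relates objects that are equal or disjoint.
\end{itemize}
We say that \cat{C} \emph{has} limits of one of these kinds of shape $(\cat{J},\Omega)$ when every $D\colon\cat{J}\to\cat{C}$ has one.
\end{definition}

Dagger products are dagger limits of discrete shapes. For dagger equalizers, $\Omega$ consists of the source of the parallel pair, and for dagger pullbacks it consists of the two sources of the cospan.

If the limit is normalized and $A\le B$ lie in $\Omega$, then $l_B$ factors through $l_A$, so $l_Bp_A=l_B$. Therefore
\begin{equation}\label{eq:comparable}
p_Bp_A=p_B=p_Ap_B .
\end{equation}
A common lower bound, in contrast, does not make two projections commute.

\begin{example}\label{ex:hilbert}
Work in the category of Hilbert spaces and linear contractions, where all isomorphisms are unitary. Let $H$ be infinite-dimensional. Consider the diagram of its finite-dimensional subspaces, with the orthogonal projection $V\to W$ whenever $V\supseteq W$. The orthogonal projections $H\to V$ form a limit, because compatible contractions out of the subspaces $V$ glue to a unique contraction out of $H$. No two objects are disjoint, so this is a relaxed dagger limit for every $\Omega$.

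There is no $\Omega$ for which the diagram has a dagger limit. Otherwise the projections $p_V$ with $V\in\Omega$ would commute. Choose $V_1\subsetneq V_2\subsetneq\cdots$ in $\Omega$, unit vectors $x_n\in V_{n+1}\cap V_n^\perp$, and $V\in\Omega$ containing $x=\sum_n2^{-n}x_n$. Then $V$ contains every $(p_{V_{n+1}}-p_{V_n})x=2^{-n}x_n$, which is absurd.
\end{example}

Next come the classes of shapes that occur in the classification. Call a presheaf $G\colon\cat{J}\op\to\cat{Set}$ \emph{homogeneous} if, whenever $A\in\Omega$ and $x,y\in G(A)$ have the same image in $\colim G$, there is $u\colon A\to A$ with $G(u)x=y$.

\begin{definition}
A shape $(\cat{J},\Omega)$ is:
\begin{itemize}
\item \emph{connected} if \cat{J} is;
\item \emph{codirected} if no two objects are disjoint (so \cat{J} may be empty, and nothing is asked of parallel morphisms);
\item \emph{based} if $\Omega$ has exactly one object in each component, and \emph{finitely based} if moreover $\Omega$ is finite;
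\item \emph{rooted} if $A\le B$ for all $A,B\in\Omega$ in the same component;
\item \emph{transitive} if it is rooted and, for all $f,g\colon A\to B$ with $A\in\Omega$, there is $u\colon A\to A$ with $g=fu$;
\item \emph{finitely transitive} if it is rooted and every presheaf with finite values is homogeneous.
\end{itemize}
\end{definition}

The third item is equivalent to \cite[Definition~4.4.5]{K}. In a rooted shape, each $A\in\Omega$ lies below its whole component. Hence connected rooted shapes are codirected.

\begin{lemma}\label{lem:homogeneous}
A rooted shape is transitive if and only if all representable presheaves are homogeneous, and in that case all presheaves are. Thus transitive shapes are finitely transitive, and the converse holds when the hom-sets of \cat{J} are finite.
\end{lemma}
\begin{proof}
The first claim holds because a representable presheaf has a one-point colimit. Suppose that the shape is transitive, and fix $G$ and $A\in\Omega$. For $B\ge A$ and $b\in G(B)$, put $O(b)=\{G(f)b\mid f\colon A\to B\}$. Transitivity gives $O(b)=O(G(f)b)$ for each $f\colon A\to B$. Given $k\colon B'\to B$, choose $f\colon A\to B'$ to get $O(G(k)b)=O(G(kf)b)=O(b)$. So if $x,y\in G(A)$ have the same image in $\colim G$, then $y\in O(y)=O(x)$.
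\end{proof}

\begin{example}\label{ex:shapes}
A groupoid is transitive for every $\Omega$. In particular, the \emph{isomorphism shape}, the indiscrete category on two objects with both in $\Omega$, is transitive but not based. The equalizer shape is finitely based and codirected, but not finitely transitive. The pullback shape is connected, but neither codirected nor rooted. A monoid is transitive exactly when it is a group. The bicyclic monoid $\langle a,b\mid ab=1\rangle$ is not a group, but it acts on finite sets by permutations and so is finitely transitive.
\end{example}

\section{Uniqueness up to unitary isomorphism}\label{sec:unique}

\begin{theorem}\label{thm:unique}
For a shape $(\cat{J},\Omega)$ and a reflexive symmetric relation $E$ on $\Omega$, the following are equivalent:
\begin{enumerate}[(i)]
\item $E$ is weakly initial in $\cat{J}\times\cat{J}$;
\item in every dagger category, the morphisms between $E$-dagger limits induced by an adjointable transformation $\sigma$ satisfy $\lim(\sigma^\dag)=(\lim\sigma)^\dag$;
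\item in every dagger category, the canonical isomorphism from an $E$-dagger limit to another limit $M$ of the same diagram is unitary if and only if $M$ is an $E$-dagger limit;
\item the conclusion of (iii) holds in \cat{FHilb}.
\end{enumerate}
The relation defining relaxed dagger limits satisfies these conditions.
\end{theorem}

For $E=\Omega\times\Omega$, statements (ii) and (iii) are \cite[Corollary~4.3.8 and Theorem~4.3.1]{K}. When \cat{J} is finite, one can deduce them from (i) and that case by shrinking $\Omega$. Example~\ref{ex:hilbert} shows that this is impossible in general.

We first record two identities. Let $l_A\colon L\to D(A)$ and $m_A\colon M\to D'(A)$ be any limits, with $p_A=l_A^\dag l_A$ and $q_A=m_A^\dag m_A$, and let $\sigma\colon D\Rightarrow D'$ be adjointable. The morphisms $s=\lim\sigma$ and $t=(\lim(\sigma^\dag))^\dag$ from $L$ to $M$ satisfy $m_As=\sigma_Al_A$ and $tl_A^\dag=m_A^\dag\sigma_A$. Hence
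\begin{equation}\label{eq:intertwine}
q_As=m_A^\dag\sigma_Al_A=tp_A ,
\end{equation}
and if $s=t$ then
\begin{equation}\label{eq:gram}
m_Bm_A^\dag\sigma_A=m_Bsl_A^\dag=\sigma_Bl_Bl_A^\dag .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i)$\Rightarrow$(ii). We must show that $s=t$. For $A\in\Omega$ the morphisms $p_A$ and $q_A$ are idempotent, so \eqref{eq:intertwine} gives $q_Atp_A=tp_A$ and $q_Asp_A=q_As$. For $(A,B)\in E$ it follows that
\begin{align*}
q_Asp_B&=tp_Ap_B=q_Atp_Ap_B=q_Atp_Bp_A=q_Aq_Bsp_A\\
&=q_Bq_Asp_A=q_Bq_As=q_Aq_Bs=q_Atp_B .
\end{align*}
By normalization, $m_Asl_B^\dag=m_Atl_B^\dag$. Given any objects $X,Y$ of \cat{J}, choose $(A,B)\in E$ with morphisms $f\colon A\to X$ and $g\colon B\to Y$. Composing with $D'(f)$ and $D(g)^\dag$ yields $m_Xsl_Y^\dag=m_Xtl_Y^\dag$. Thus $s=t$.

(ii)$\Rightarrow$(iii). Unitary isomorphisms of cones preserve the defining equations. For the converse, take $\sigma=\id$.

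(iii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(i). Suppose that $(X,Y)$ lies above no pair in $E$. Then $X$ and $Y$ are disjoint, since $E$ is reflexive and $\Omega$ is weakly initial. Let $D$ be constant at $\mathbb{C}$ on $\down X$ and on $\down Y$, and zero elsewhere. A cone over $D$ is a pair of linear functionals, one for each of these subcategories. So any two linearly independent functionals $a,b$ of norm one on $\mathbb{C}^2$ form a normalized limit. For each pair in $E$, the two projections are equal or one of them vanishes, so this is an $E$-dagger limit. The scalar $ba^\dag$ is invariant under unitary isomorphisms of cones, yet it can be chosen zero or nonzero. Hence (iv) fails.

Finally, consider relaxed dagger limits. If $X$ and $Y$ are not disjoint, then $(A,A)\le(X,Y)$ for some $A\in\Omega$. If they are disjoint, then so are any $A\le X$ and $B\le Y$ in $\Omega$. This proves (i).
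\end{proof}

\begin{remark}
For $\sigma=\id$, the computation above remains valid when $l_A^\dag$ and $m_A^\dag$ are replaced by the legs of colimit cocones that are regular inverses of $l_A$ and $m_A$. So the uniqueness of ambilimits \cite[Theorem~5.1.2]{K} also needs independence only for disjoint pairs.
\end{remark}

Call a choice of a normalized limit for each diagram of shape $(\cat{J},\Omega)$ \emph{coherent} if $\lim(\sigma^\dag)=(\lim\sigma)^\dag$ for all adjointable $\sigma$. By Theorem~\ref{thm:unique}, every choice of relaxed dagger limits is coherent. The next argument comes from the proof of \cite[Theorem~4.5.2]{K}.

\begin{lemma}\label{lem:zero}
Suppose that \cat{J} has at least two components and \cat{C} has a coherent choice of limits of shape $(\cat{J},\Omega)$. Then \cat{C} has zero morphisms, and the chosen limits satisfy $l_Bl_A^\dag=0$ for $A$ and $B$ in different components.
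\end{lemma}
\begin{proof}
Fix such $A$ and $B$. For the diagram that is constant at $X$ on the component of $A$ and constant at $Y$ on the others, put $z_{X,Y}=l_Bl_A^\dag$. Any $f\colon X\to X'$ and $g\colon Y\to Y'$ define an adjointable transformation, so $z_{X',Y'}f=gz_{X,Y}$ by \eqref{eq:gram}. Taking $f$ or $g$ to be an identity shows that the $z_{X,Y}$ are zero morphisms. Being unique, zero morphisms are preserved by the dagger. For an arbitrary diagram, apply \eqref{eq:gram} to the transformation that is the identity on the component of $A$ and zero elsewhere.
\end{proof}

\section{Degeneration}\label{sec:degeneration}

There are two obstructions to the existence of dagger limits. The first uses normalization alone.

\begin{theorem}\label{thm:unrooted}
Let $(\cat{J},\Omega)$ be a shape that is not rooted, and \cat{C} a dagger category with ordinary limits over \cat{J}. Then \cat{C} has normalized limits of shape $(\cat{J},\Omega)$ if and only if:
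\begin{enumerate}[(a)]
\item all morphisms of \cat{C} are partial isometries, when the shape is codirected;
\item all morphisms of \cat{C} are unitary, when the shape is connected but not codirected;
\item \cat{C} is indiscrete, when \cat{J} has at least two components.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:transitive}
Let \cat{C} be a dagger category that is not indiscrete. Suppose that it has relaxed dagger limits of some shape with at least two components, and of some shape, possibly the same, that is not finitely based. Let $(\cat{J},\Omega)$ be any shape for which \cat{C} has normalized limits.
\begin{enumerate}[(a)]
\item The shape $(\cat{J},\Omega)$ is finitely transitive.
\item If \cat{C} has relaxed dagger limits of a shape with $\kappa$ components, where $\kappa$ is infinite and every hom-set of \cat{J} has cardinality at most $\kappa$, then $(\cat{J},\Omega)$ is transitive.
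\end{enumerate}
\end{theorem}

Applied to the pullback and equalizer shapes, these theorems strengthen \cite[Theorems~4.4.1 and~4.4.2]{K} as follows.

\begin{corollary}\label{cor:pullbacks}
A dagger category has dagger pullbacks if and only if all its morphisms are unitary. \qed
\end{corollary}

\begin{corollary}\label{cor:maximal}
Suppose that a dagger category has dagger equalizers, and dagger products of one fixed arity greater than one. If it has relaxed dagger limits of a single shape that is not finitely based, then it is indiscrete. \qed
\end{corollary}

Corollary~\ref{cor:pullbacks} corrects a passing remark in \cite[Section~4.4]{K} that \cat{PInj} has dagger pullbacks. Indeed, \cat{PInj} has a zero object but lacks binary products.

The proof of Theorem~\ref{thm:unrooted} takes two lemmas.

\begin{lemma}\label{lem:test}
Suppose that \cat{C} has normalized limits of shape $(\cat{J},\Omega)$. If the shape is not based, all isomorphisms of \cat{C} are unitary. If it is not rooted, all morphisms of \cat{C} are partial isometries.
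\end{lemma}
\begin{proof}
Let $f\colon X\to Y$, assumed invertible in the first case. It suffices to find $A,B\in\Omega$ and a diagram for which every cone $c$ satisfies $c_B=fc_A$, and some cone has $c_A=\id_X$. Then the leg $l_A$ of a normalized limit is split epic, hence a coisometry. The equation $l_B=l_Bl_B^\dag l_B$ becomes $fl_A=ff^\dag fl_A$, so $f$ is a partial isometry.

In the first case, choose distinct $A,B\in\Omega$ in one component, and transport the constant diagram at $X$ along $f$ at the single object $B$.

In the second case, choose $A,B\in\Omega$ in one component \cat{K} with $B\not\le A$. Let $D$ take the value $Y$ on $\cat{K}\setminus\down A$ and $X$ elsewhere. Send the morphisms that leave $\down A$ to $f$, and all others to identities. Identities and copies of $f$ form a cone with apex $X$. Composing the legs of any cone $c$ with $f$ on $\down A$ gives a cone over the constant diagram at $Y$ on \cat{K}. Since \cat{K} is connected, $c_B=fc_A$.
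\end{proof}

We will use the dagger Karoubi envelope $\overline{\cat{C}}$ of~\cite{S}. Its objects are pairs $(X,e)$ with $e$ a projection on $X$, and its morphisms $(X,e)\to(Y,e')$ are those $f\colon X\to Y$ with $e'fe=f$. It inherits the dagger, and the full embedding $X\mapsto(X,\id)$ preserves limits.

\begin{lemma}\label{lem:collapse}
Suppose that all morphisms of \cat{C} are partial isometries.
\begin{enumerate}[(a)]
\item If \cat{C} has pullbacks, then all its morphisms are unitary.
\item If \cat{C} has products indexed by a fixed set $I$ with at least two elements, then it is indiscrete.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $f\colon X\to Y$, let $a_1,a_2$ be the legs of $X\times_YX$, and $b_1,b_2,b_3$ those of $X\times_YX\times_YX$. All these legs are split epic, as is $\langle b_i,b_j\rangle$ for $i\ne j$. Hence they are coisometries. Putting $z=a_2a_1^\dag$, we get
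\[
b_jb_i^\dag=a_2\langle b_i,b_j\rangle\langle b_i,b_j\rangle^\dag a_1^\dag=z\qquad(i\ne j).
\]
In particular $z=z^\dag$. Thus $a_1^\dag=\langle\id,z\rangle$ and $a_2^\dag=\langle z,\id\rangle$, and $b_i^\dag$ is the triple with $\id$ in position $i$ and $z$ in the other two.

Let $\nabla=\langle\id,\id\rangle^\dag$. We have $\nabla a_i^\dag=\id$, and $\langle\id,\id\rangle$ is an isometry, so
\begin{equation}\label{eq:nabla}
\nabla\langle z,z\rangle=z,\qquad\nabla\langle\id,z\rangle=\id,\qquad\nabla\langle z,\id\rangle=\id .
\end{equation}
Also $f\nabla a_i^\dag=f=fa_ia_i^\dag=fa_1a_i^\dag$ for $i=1,2$, whence $f\nabla=fa_1$. So $g=\langle a_1,a_2,\nabla\rangle$ is defined. It is monic, and hence an isometry. Therefore
\[
u=ga_1^\dag=\langle\id,z,\id\rangle\qquad\text{and}\qquad v=ga_2^\dag=\langle z,\id,\id\rangle
\]
satisfy $v^\dag u=z$. On the other hand, $v^\dag=\nabla\langle b_2,b_3\rangle$: by \eqref{eq:nabla}, precomposing either side with $b_1^\dag,b_2^\dag,b_3^\dag$ gives $z,\id,\id$. So $v^\dag u=\nabla\langle z,\id\rangle=\id$. Thus $z=\id$ and $a_1=a_2$, which means that $f$ is monic. The same applies to $f^\dag$, so $f$ is unitary.

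(b) All morphisms of $\overline{\cat{C}}$ are partial isometries. Every idempotent $e$ on an object $W$ of \cat{C} splits in $\overline{\cat{C}}$ through $(W,ee^\dag)$, with retraction $e$ and section $ee^\dag$. For $n=2,3$, an idempotent function on $I\times I$ with an $n$-element image induces an idempotent on $X^{I\times I}$, whose splitting is a power $X^n$. Repeat the calculation of (a) in $\overline{\cat{C}}$ with $X^2$ and $X^3$, omitting the step that involves $f$. It shows that the two legs of $X^2$ agree, so \cat{C} is thin. Any two objects are factors of some product, and $\pi_j\pi_i^\dag$ is then a morphism between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
Each condition makes all morphisms partial isometries, and so is sufficient. Conversely, normalized limits make all morphisms partial isometries by Lemma~\ref{lem:test}, which settles (a).

For (b), choose disjoint objects $A,B$. Given $f\colon X\to Z$ and $g\colon Y\to Z$, let $D$ be constant at $X$ on $\down A$, at $Y$ on $\down B$, and at $Z$ on the rest. Send the morphisms that leave $\down A$ and $\down B$ to $f$ and $g$ respectively. Since $\down A$, $\down B$ and \cat{J} are connected, a cone amounts to a pair $c_A,c_B$ with $fc_A=gc_B$. So \cat{C} has pullbacks, and Lemma~\ref{lem:collapse}(a) applies.

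For (c), diagrams that are constant on each component supply the products needed for Lemma~\ref{lem:collapse}(b).
\end{proof}

For the rest of this section, \cat{C} satisfies the hypotheses of Theorem~\ref{thm:transitive}, and $I$ is the set of components of the first shape mentioned there. By Lemma~\ref{lem:zero}, \cat{C} has zero morphisms. Call a product \emph{orthonormal} if its legs $\pi_i$ and their daggers $\iota_i$ satisfy $\pi_i\iota_i=\id$, and $\pi_j\iota_i=0$ for $i\ne j$. Diagrams that are constant on components give $I$-indexed orthonormal products. Indeed, their legs are split epic partial isometries, and Lemma~\ref{lem:zero} provides the second equation.

It follows that $\overline{\cat{C}}$ has a zero object $(X,0)$ and binary biproducts, obtained by equipping an $I$-indexed orthonormal product with a diagonal projection having entries $e,e',0,0,\dots$. As in any category with finite biproducts, $\overline{\cat{C}}$ is enriched in commutative monoids, and so is its full subcategory \cat{C}. For a subset $S$ of the index set of an orthonormal product, let $e_S$ be the diagonal projection with entries $\id$ on $S$ and $0$ elsewhere. Then $e_{\{i\}}=\iota_i\pi_i$, and composing with the legs shows that
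\begin{equation}\label{eq:split}
e_S+e_{S^c}=\id .
\end{equation}

\begin{lemma}\label{lem:zerosum}
If $f+g=0$ in \cat{C}, then $f=0$.
\end{lemma}
\begin{proof}
Let $f,g\colon X\to Y$. A shape that is not finitely based is not based, or has infinitely many components.

In the first case, all isomorphisms are unitary by Lemma~\ref{lem:test}. Take an orthonormal product with $X$ at $i$ and $Y$ at $j\ne i$. The morphism $u=\id+\iota_jf\pi_i$ has inverse $\id+\iota_jg\pi_i$, so $f^\dag=(\pi_ju\iota_i)^\dag=\pi_iu^{-1}\iota_j=0$.

In the second case we use an Eilenberg swindle, as in \cite[Theorem~4.4.2]{K}. There is an orthonormal power $Y^N$ with $N$ infinite. Let $d\colon Y\to Y^N$ be the diagonal and put $k=d^\dag d$. Choose a bijection $\beta\colon N\to N\setminus\{i\}$, and define $s\colon Y^N\to Y^N$ by $\pi_ns=\pi_{\beta(n)}$. Then $sd=d$ and $s^\dag s=e_{N\setminus\{i\}}$, so \eqref{eq:split} gives $k=\id+k$. Hence
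\[
f=f+k(f+g)=(\id+k)f+kg=k(f+g)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:presheaf}
Suppose that \cat{C} has normalized limits of shape $(\cat{J},\Omega)$. Let $G$ be a presheaf on \cat{J} such that orthonormal powers $X^{G(B)}$ exist for all $X$ and $B$. Then $G$ is homogeneous.
\end{lemma}
\begin{proof}
Let $A\in\Omega$ and $x\in G(A)$. Write $S$ for the subpresheaf generated by $x$, and $T\supseteq S$ for the subpresheaf of elements with the same image as $x$ in $\colim G$. Suppose for a contradiction that there is $y\in T(A)\setminus S(A)$.

Fix $h\colon X\to X$, to be chosen later. Put $D(B)=X^{G(B)}$, and for $f\colon B\to B'$ and $b\in G(B')$ define
\[
\pi_bD(f)=\begin{cases}h\pi_{G(f)b}&\text{if $b\notin S$ and $G(f)b\in S$,}\\ \pi_{G(f)b}&\text{otherwise.}\end{cases}
\]
This is a functor because $S$ is a subpresheaf. It has a cone $c$ with apex $X$, where $\pi_bc_B$ is $\id$ for $b\in S$, is $h$ for $b\in T\setminus S$, and is $0$ for $b\notin T$.

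Let $v$ be any cone, and put $w=\pi_xv_A$. Since $x$ generates $S$, we have $\pi_bv_B=w$ for $b\in S$. The family given by $h\pi_bv_B$ for $b\in S$ and by $\pi_bv_B$ for $b\notin S$ is invariant under $b\mapsto G(f)b$. So it is constant on $T$, with value $hw$. In other words,
\[
e_{T(A)}v_A=c_Aw .
\]
Apply this to $v_B=l_Bl_A^\dag\iota_x$, where $l$ is a normalized limit of $D$. As $c_A$ factors through the partial isometry $l_A$, we have $c_A^\dag l_Al_A^\dag=c_A^\dag$. Also $c_A^\dag e_{T(A)}=c_A^\dag$. Therefore
\begin{equation}\label{eq:inverse}
\id_X=c_A^\dag\iota_x=c_A^\dag v_A=c_A^\dag c_Aw .
\end{equation}
Inserting \eqref{eq:split} for the subset $\{y\}$ between $c_A^\dag$ and $c_A$ gives $\id_X=h^\dag hw+r$ for some $r$.

Now let $Z$ be any object. Take $X=Z^I$, with diagonal $d\colon Z\to X$, and $h=\iota_kd^\dag$ for some $k\in I$. Then $h^\dag h=dd^\dag$. For each $i\in I$, choose $j\ne i$ to get
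\[
0=\pi_j\iota_i=d^\dag w\iota_i+\pi_jr\iota_i .
\]
By Lemma~\ref{lem:zerosum}, $d^\dag w\iota_i=0$ for all $i$, so $d^\dag w=0$. Since $d^\dag=\pi_i+d^\dag e_{I\setminus\{i\}}$, the same lemma gives $\pi_iw=0$ for all $i$, so $w=0$. Now \eqref{eq:inverse} yields $\id_X=0$, and hence $\id_Z=0$. As $Z$ was arbitrary, \cat{C} is indiscrete, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
The shape $(\cat{J},\Omega)$ is rooted by Lemmas~\ref{lem:test} and~\ref{lem:collapse}(b). A summand of a homogeneous presheaf is homogeneous, so we may enlarge a presheaf $G$ before applying Lemma~\ref{lem:presheaf}. Write $1$ for the terminal presheaf, and $n\cdot G$ for the sum of $n$ copies of $G$.

If $I$ is finite with $n$ elements, iterating $I$-indexed orthonormal products gives orthonormal powers with $1+k(n-1)$ factors for every $k\ge0$. For $G$ with finite values, the lemma therefore applies to $(n-1)\cdot G+1$.

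If \cat{C} has relaxed dagger limits of a shape with an infinite number $\kappa$ of components, it has orthonormal powers with $\kappa$ factors. For $G$ with values of cardinality at most $\kappa$, the lemma applies to $\kappa\cdot(G+1)$. This completes (a) when $I$ is infinite. Taking $G$ representable gives (b), by Lemma~\ref{lem:homogeneous}.
\end{proof}

\section{Completeness}\label{sec:completeness}

The obstructions of the previous section turn out to be the only ones, up to a matter of size. Call a class $\mathcal{S}$ of shapes \emph{moderate} if one of the following holds:
\begin{itemize}
\item every shape in $\mathcal{S}$ has finitely many components;
\item for each $(\cat{J},\Omega)$ in $\mathcal{S}$, some shape in $\mathcal{S}$ has an infinite number of components that bounds the cardinalities of the hom-sets of \cat{J}.
\end{itemize}
Every class of shapes with countable hom-sets is moderate. So is every class in which no cardinal bounds the number of components.

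\begin{theorem}\label{thm:five}
Each category in the table has dagger limits of all shapes described in its row, and does not have relaxed dagger limits of any other shape.
\begin{center}\upshape
\begin{tabular}{ll}
\hline
\cat{2}&connected\\
\cat{PInj}&codirected\\
\cat{FHilb}&finitely based\\
\cat{FinRel}&finitely transitive, with finitely many components\\
\cat{Rel}&transitive\\
\hline
\end{tabular}
\end{center}
If a dagger category that is not indiscrete has relaxed dagger limits of all shapes in a moderate class $\mathcal{S}$, then $\mathcal{S}$ is contained in one row.
\end{theorem}

\begin{example}
No row can be omitted, even for countable shapes. By Example~\ref{ex:shapes}, the following five classes each lie in just one row, in the order of the table: pullbacks; the empty shape and a single arrow with both objects in $\Omega$; binary products and equalizers; binary products, the isomorphism shape and the bicyclic monoid; countably infinite products. For finite shapes the last two rows agree, by Lemma~\ref{lem:homogeneous}.
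\end{example}

The third row is generated by dagger equalizers, dagger intersections and finite dagger products, and \cat{FHilb} has dagger limits of all shapes in it \cite[Theorem~4.4.8 and Corollary~4.4.9]{K}. We first give the corresponding results for the other rows. An \emph{inverse chain} is a shape $\alpha\op$, for a nonzero ordinal $\alpha$, with all objects in $\Omega$. \emph{Dagger invariants} are dagger limits over groups, regarded as one-object categories.

\begin{theorem}\label{thm:generation}
Let \cat{C} be a dagger category.
\begin{enumerate}[(a)]
\item It has dagger limits of all connected shapes if and only if it has dagger pullbacks and dagger equalizers, if and only if it is thin.
\item It has dagger limits of all codirected shapes if and only if it has a zero object, dagger equalizers and dagger limits of inverse chains. In that case it is an inverse category.
\item It has dagger limits of all transitive shapes if and only if it has small dagger products and dagger invariants, and all its isomorphisms are unitary.
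\item If its hom-sets are finite, it has dagger limits of all finitely transitive shapes with finitely many components if and only if it has finite dagger products and dagger invariants, and all its isomorphisms are unitary.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Dagger pullbacks make \cat{C} a groupoid by Corollary~\ref{cor:pullbacks}, and a groupoid with equalizers is thin. In a thin dagger category all morphisms are unitary, and any object of a connected diagram is its dagger limit.

(b) The listed shapes are codirected, so assume that their dagger limits exist. The inverse chain of length two is not rooted, so all morphisms are partial isometries by Lemma~\ref{lem:test}. Let $p,q$ be projections on one object, and put $f=pq$ and $g=qpq$. The equation $ff^\dag f=f$ reads $pqpq=pq$, and gives
\[
f^\dag f=g^\dag f=f^\dag g=g^\dag g=g .
\]
We now argue as in the cancellation lemmas of~\cite{V}. Both $f$ and $g$ factor through the dagger equalizer $e$ of $f^\dag$ and $g^\dag$, and $e^\dag f=e^\dag g$. So $f=ee^\dag f=ee^\dag g=g$ is self-adjoint, that is, $pq=qp$. Thus \cat{C} is an inverse category, and all its limits are dagger limits.

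It remains to construct a limit of $D\colon\cat{J}\to\cat{C}$ for nonempty codirected \cat{J}. Consider the finite subgraphs $F$ of \cat{J} that have a vertex $R$ with an edge $r_B\colon R\to B$ to each vertex $B$, where $r_R=\id$. Every finite subgraph lies in one of these, so they form a directed poset with union \cat{J}. The restriction of $D$ to $F$ has a limit $L_F$: the joint equalizer of the finitely many pairs $D(k)D(r_B)$ and $D(r_{B'})$, for edges $k\colon B\to B'$ of $F$. A limit of the inverse system $(L_F)$ is a limit of $D$. It exists because a category with limits of inverse chains has all cofiltered limits, by the dual of \cite[Corollary~1.7]{AR}.

(c) and (d). Necessity follows from Example~\ref{ex:shapes} and Lemma~\ref{lem:test}. For sufficiency, first let \cat{J} be connected, and fix $D\colon\cat{J}\to\cat{C}$ and $A\in\Omega$. For all $f,g\colon A\to B$ there is $u\colon A\to A$ with
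\begin{equation}\label{eq:factor}
D(g)=D(f)D(u).
\end{equation}
In (c) this is immediate, and in (d) it follows from homogeneity of the presheaf $\cat{C}(D(-),D(B))$. Taking $B=A$ and $g=\id$ shows that every element of the monoid $\Gamma=\{D(u)\mid u\colon A\to A\}$ has a right inverse, so $\Gamma$ is a group. By \eqref{eq:factor}, each $\Gamma$-invariant morphism $c$ into $D(A)$ extends uniquely to a cone, with $c_B=D(f)c$ for any $f\colon A\to B$. The dagger invariants of $\Gamma$ therefore give a limit of $D$ whose leg at $A$ is an isometry. This holds for each $A\in\Omega$, and all isomorphisms are unitary. So in any limit of $D$, all legs at $\Omega$ are isometries.

For general \cat{J}, take the dagger product of the limits over the components. Its leg at $A\in\Omega$ is a leg $\pi$ of the product followed by an isometry. This is a partial isometry with $p_A=\pi^\dag\pi$, and these projections commute.
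\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
\emph{Existence.} The category \cat{2} is thin, and \cat{FHilb} was dealt with above. In \cat{Rel} and \cat{FinRel}, disjoint unions are dagger products and isomorphisms are bijections. The dagger invariants of a group action are given by the converse of the quotient map onto the set of orbits. So Theorem~\ref{thm:generation} applies.

Let $D\colon\cat{J}\to\cat{PInj}$ have codirected shape. Let $L$ be the set of cones $x$ from a singleton with at least one leg defined, and let $l_A(x)$ be the value of $x_A$ when that is defined. Such a value determines $x_Z$ for all $Z\le A$, by injectivity. It then determines $x$, because every object lies above such a $Z$. So $l_A$ is a partial injection. A cone $c$ with apex $W$ factors uniquely through $l$, by the partial injection that sends $w$ to $(c_A(w))_A$ whenever some $c_A(w)$ is defined. Thus $L$ is a limit, and it is a dagger limit since \cat{PInj} is an inverse category.

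\emph{No other shapes.} The category \cat{2} has no terminal object, and no cone over two distinct objects. For \cat{PInj}, use Theorem~\ref{thm:unrooted}(b) if the shape is connected, and Lemma~\ref{lem:collapse}(b) if it has several components. For \cat{FHilb}, use Corollary~\ref{cor:maximal}. For \cat{FinRel}, apply Theorem~\ref{thm:transitive}(a) with binary products and the isomorphism shape. Infinitely many components are excluded because an infinite power of a singleton would have an infinite hom-set. For \cat{Rel}, apply Theorem~\ref{thm:transitive}(b) with a sufficiently large discrete shape.

\emph{No other classes.} Let \cat{C} and $\mathcal{S}$ be as in the statement. Suppose first that each shape in $\mathcal{S}$ has at most one component. If $\mathcal{S}$ lies in neither of the first two rows, it contains the empty shape and a connected shape that is not codirected. Then \cat{C} has a terminal object, and is a groupoid by Theorem~\ref{thm:unrooted}(b). So it is indiscrete, a contradiction.

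Suppose next that some shape in $\mathcal{S}$ has at least two components, and that $\mathcal{S}$ does not lie in the third row. Then Theorem~\ref{thm:transitive} applies. Since $\mathcal{S}$ is moderate, part (a) places it in the fourth row or part (b) places it in the fifth.
\end{proof}

One might hope to cover all classes of shapes by adding rows to the table. No set of rows will do.

\begin{proposition}\label{prop:size}
There is a proper class of shapes with the following properties. For each of them, some dagger category that is not indiscrete has dagger limits of that shape. Any dagger category with relaxed dagger limits of two of them is indiscrete.
\end{proposition}
\begin{proof}
For an infinite cardinal $\kappa$, let $M_\kappa$ be the monoid of partial injections on a set $W$ with $|W|>2^\kappa$. It contains $|W|$ total injections $b_i$ with pairwise disjoint images. A homomorphism $\rho$ to a monoid of cardinality at most $2^\kappa$ identifies some $b_i\ne b_j$, so $\rho(0)=\rho(b_i^\dag b_j)=\rho(b_i^\dag b_i)=1$. Then $\rho(m)=\rho(m)\rho(0)=\rho(0)=1$ for all $m$.

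Let $\cat{J}_\kappa$ be the disjoint union of $M_\kappa$ with $\kappa$ isolated objects, all objects being in $\Omega$. Consider the full subcategory of \cat{Rel} on sets of cardinality at most $\kappa$. Every diagram of shape $\cat{J}_\kappa$ in it is trivial on $M_\kappa$, so the disjoint union of its objects is a dagger limit.

The shape $\cat{J}_\kappa$ is not transitive, as $M_\kappa$ is not a group. If $\kappa'\ge|M_\kappa|$, Theorem~\ref{thm:transitive}(b) shows that a dagger category with relaxed dagger limits of shapes $\cat{J}_\kappa$ and $\cat{J}_{\kappa'}$ is indiscrete. Now let $\kappa$ run through a sequence, indexed by all ordinals, that increases this fast.
\end{proof}

For classes that are not moderate, Theorems~\ref{thm:unrooted} and~\ref{thm:transitive} still give necessary conditions, but we do not claim that these are sufficient.

\section{Global dagger limits}\label{sec:global}

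Fix a shape $(\cat{J},\Omega)$ and a dagger category \cat{C}. A right adjoint $L$ to the diagonal functor $\cat{C}\to\cat{Cat}(\cat{J},\cat{C})$ provides, through its counit, a limit of each diagram. According to \cite[Theorem~4.5.1]{K}, \cat{C} has dagger limits of this shape exactly when there is such an adjoint for which:
\begin{enumerate}
\item[(G1)] the limits are normalized;
\item[(G2)] $L(\sigma^\dag)=L(\sigma)^\dag$ for all adjointable $\sigma$;
\item[(G3)] for $A\in\Omega$, the projection $p_A$ is natural with respect to adjointable transformations;
\item[(G4)] $p_Ap_B=p_Bp_A$ for all $A,B\in\Omega$.
\end{enumerate}
The first two conditions are known to suffice for based shapes \cite[Theorem~4.5.2]{K}. We can now say what they mean for any shape.

\begin{theorem}\label{thm:global}
A right adjoint to the diagonal satisfies \textup{(G1)} and \textup{(G2)} if and only if its limits are relaxed dagger limits. It then satisfies \textup{(G3)}. It also satisfies \textup{(G4)}, except possibly when the shape is codirected and $\Omega$ contains two incomparable objects.
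\end{theorem}
\begin{proof}
Relaxed dagger limits satisfy (G1) by definition and (G2) by Theorem~\ref{thm:unique}. Conversely, assume (G1) and (G2). Equation \eqref{eq:intertwine} with $s=t$ is (G3).

If the shape is codirected, there are no disjoint pairs, so the limits are relaxed dagger limits. If moreover any two objects of $\Omega$ are comparable, \eqref{eq:comparable} gives (G4).

Suppose that the shape is not codirected; it suffices to prove (G4). If the shape is not rooted, all morphisms are unitary by Theorem~\ref{thm:unrooted}, so each $p_A$ is the identity. If it is rooted, use \eqref{eq:comparable} for $A,B\in\Omega$ in the same component, and Lemma~\ref{lem:zero} for different components.
\end{proof}

In particular, (G4) is redundant whenever $\Omega$ is a minimal weakly initial set, since in a codirected shape such a set has at most one element. In the exceptional case, (G4) is a simple property of \cat{C}. A \emph{common lower bound} of projections $p,q$ on one object is a projection $r$ with $rp=r=rq$.

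\begin{proposition}\label{prop:exception}
Suppose that the shape is codirected, $\Omega$ contains two incomparable objects, and \textup{(G1)} holds. If every two objects of $\Omega$ have an upper bound in \cat{J}, then \textup{(G4)} holds if and only if any two projections of \cat{C} with a common lower bound commute. Otherwise, \textup{(G4)} holds if and only if \cat{C} is an inverse category.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:test}, all morphisms are partial isometries. Hence all isomorphisms are unitary, and (G4) says that every limit of this shape is a dagger limit. The conditions are sufficient, because $p_Z$ is a common lower bound of $p_A$ and $p_B$ whenever $A,B\le Z$.

For necessity, take incomparable $A_1,A_2\in\Omega$, without an upper bound if possible. Let $p,q$ be projections on $X$. Label each object $Z$ of \cat{J} by $\phi(Z)=\{i\mid A_i\le Z\}$. Put $r_\emptyset=\id$, $r_{\{1\}}=p$ and $r_{\{2\}}=q$. If the label $\{1,2\}$ occurs, we are in the first case, and take $r_{\{1,2\}}$ to be the given common lower bound. Define $D$ to be $X$ on all objects, and to send $Z\to Z'$ to the identity if $\phi(Z)=\phi(Z')$, and to $r_{\phi(Z')}$ otherwise. This is a functor, since $r_{S'}r_S=r_{S'}$ for $S\subseteq S'$.

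Every common lower bound of $A_1$ and $A_2$ has empty label. So the objects with empty label form a connected weakly initial subcategory, and the morphisms $r_{\phi(Z)}$ form a limit of $D$. Its projections at $A_1$ and $A_2$ are $p$ and $q$, which therefore commute.
\end{proof}

\begin{example}
Condition (G4) cannot be deleted from \cite[Theorem~4.5.1]{K}. Take the span $B\leftarrow A\to B'$ with all three objects in $\Omega$. Let \cat{C} be the five-element monoid consisting of an identity and the pairs $(i,j)$ with $i,j\in\{1,2\}$, where
\[
(i,j)(k,m)=(i,m),\qquad(i,j)^\dag=(j,i).
\]
All its elements are partial isometries, and $L(D)=D(A)$ is a right adjoint satisfying (G1), (G2) and (G3). But the projections $(1,1)$ and $(2,2)$ do not commute. By Proposition~\ref{prop:exception}, \cat{C} does not have dagger limits of this shape.
\end{example}

\begin{thebibliography}{9}
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.
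\bibitem{DH} M.~Di Meglio and C.~Heunen. Hilbert $*$-categories: where limits in analysis and category theory meet. arXiv:2505.17432, 2025.
\bibitem{G} B.~G. Giles. \emph{An investigation of some theoretical aspects of reversible computing}. PhD thesis, University of Calgary, 2014.
\bibitem{H} C.~Heunen. On the functor $\ell^2$. In \emph{Computation, Logic, Games, and Quantum Foundations}, Lecture Notes in Computer Science 7860, pages 107--121. Springer, 2013.
\bibitem{HK} C.~Heunen and M.~Karvonen. Limits in dagger categories. \emph{Theory and Applications of Categories}, 34:468--513, 2019. arXiv:1803.06651.
\bibitem{K} M.~Karvonen. \emph{The Way of the Dagger}. PhD thesis, University of Edinburgh, 2019. arXiv:1904.10805.
\bibitem{S} P.~Selinger. Idempotents in dagger categories. \emph{Electronic Notes in Theoretical Computer Science}, 210:107--122, 2008.
\bibitem{V} J.~Vicary. Completeness of $\dagger$-categories and the complex numbers. \emph{Journal of Mathematical Physics}, 52:082104, 2011. arXiv:0807.2927.
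\end{thebibliography}

\end{document}
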